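\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage[colorlinks=true]{hyperref}

\setlist[enumerate]{label=\emph{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hy}{\mathcal{H}}
\def\d{{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\parindent=0pt

\title[Large solutions of 2D wave--Klein-Gordon systems]
{Asymptotic behavior of 2D wave--Klein-Gordon coupled systems with data of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

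\begin{abstract}
We consider the 2D Hamiltonian system formed by a wave field $w$ and a Klein-Gordon field of squared mass $1+\Phi(w)$, where $w\Phi'(w)\ge0$. If $\Phi''(0)=0$, we prove that every solution with smooth compactly supported data decays at the free rates and scatters. Neither field is assumed small, and no symmetry is imposed. This covers $\Phi(w)=|w|^{a}$ for all $a>2$, that is, couplings of every degree above three. The criterion is sharp. If $\Phi$ is smooth and $\Phi''(0)>0$, the same conclusion holds below an explicit energy threshold, but there are large solutions whose interior decay is slower than $t^{-1/2-\gamma}$, for any prescribed $\gamma>0$.

The main tool is a scale invariant pointwise bound for the Green function of the 2D wave operator with a nonnegative time-dependent potential, which uses no information on the potential beyond what the energy flux provides.
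\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model problem}
This article concerns the wave--Klein-Gordon system
\begin{equation}\label{equ:WKG}
\begin{aligned}
-\Box w&=-\tfrac12\Phi'(w)v^{2},\\
-\Box v+v&=-\Phi(w)v,
\end{aligned}
\qquad (t,x)\in\R\times\R^{2},
\end{equation}
where $\Box=-\partial_t^2+\partial_1^2+\partial_2^2$, with real initial data
\begin{equation}\label{equ:ID}
(w,\partial_tw,v,\partial_tv)_{|t=0}=(w_0,w_1,v_0,v_1)\in C_c^\infty(\R^2)^4.
\end{equation}
Throughout, we assume that for some $N\ge0$ and all $y\in\R$,
\begin{equation}\label{equ:Phi}
\Phi\in C^2(\R),\qquad \Phi(0)=0,\qquad y\Phi'(y)\ge0,\qquad |\Phi''(y)|\lesssim\langle y\rangle^{N}.
\end{equation}
Thus the mass of $v$ is determined by $w$ and is smallest at $w=0$. The choice $\Phi(w)=w^2$ gives the cubic system of Segal \cite{Segal} with one mass equal to zero. The conserved energy is
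\[
\E=\int_{\R^2}\left(|\partial w|^2+|\partial v|^2+(1+\Phi(w))v^2\right)\d x .
\]

In two space dimensions free waves decay like $t^{-1/2}$ and free Klein-Gordon fields like $t^{-1}$. Since these rates are slow, it is a delicate question whether a coupled system preserves them. For small data much is known. Dong--Ma--Yuan \cite{DMY}, following Dong \cite{Dong}, obtained the free rates for all mixed semilinear null forms. Quasilinear systems are treated in \cite{Stingo,IS}, and other quadratic and cubic couplings in \cite{Ma,DW,Cheng}. For large data, the closest results known to us are three-dimensional and allow \emph{one} large field, the other being small in terms of it: see Fang--Wang--Yang \cite{FWY} and Cai--Dong--Li--Zhao \cite{CDLZ}. The latter authors ask, for the Dirac--Klein-Gordon model, whether both fields may be large. For a single defocusing equation in 2D there is a large data theory, see \cite{Nak,KSV} in the massive case and \cite{WY} in the massless case. It relies on Strichartz estimates in the energy space in the first case and on weighted multipliers in the second, and a coupled system does not inherit either tool.

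\subsection{Main results}
Our aim is to decide when the free rates hold for \emph{all} solutions of \eqref{equ:WKG}.

\begin{theorem}\label{thm:main}
Assume \eqref{equ:Phi}. Let the data \eqref{equ:ID} be arbitrary if $\Phi''(0)=0$, and let them satisfy $\Phi''(0)\,\E\le\frac17$ otherwise. Then the solution of \eqref{equ:WKG}--\eqref{equ:ID} is global, and for $t\ge0$,
\begin{equation}\label{est:main}
|w(t,x)|\le C\langle t\rangle^{-\frac12}\langle t-|x|\rangle^{-\frac12},\qquad |v(t,x)|\le C\langle t\rangle^{-1},
\end{equation}
where $C$ depends on the data. Moreover, there are finite energy solutions of $\Box w_+=0$ and $-\Box v_++v_+=0$ such that
\[
\|\partial(w-w_+)(t)\|_{L^2}+\|\partial(v-v_+)(t)\|_{L^2}+\|(v-v_+)(t)\|_{L^2}\to0\quad\mbox{as } t\to\infty .
\]
\end{theorem}

When $\Phi''(0)>0$, a restriction on the data cannot be avoided.

\begin{theorem}\label{thm:slow}
Let $\Phi\in C^\infty(\R)$ satisfy \eqref{equ:Phi} and $\Phi''(0)>0$. For every $\gamma>0$ there are radial data \eqref{equ:ID} such that
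\[
\limsup_{t\to\infty}t^{\frac12+\gamma}|w(t,0)|=\infty .
\]
\end{theorem}

\begin{corollary}
Let $\Phi\in C^\infty(\R)$ satisfy \eqref{equ:Phi}. All solutions of \eqref{equ:WKG}--\eqref{equ:ID} obey \eqref{est:main} if and only if $\Phi''(0)=0$.
\end{corollary}

\begin{remark}
The rates \eqref{est:main} are those of the free equations. For $\Phi(w)=|w|^a$ they hold for all data when $a>2$, and they fail for some data when $a=2$. As far as we know, Theorem \ref{thm:main} is the first decay and scattering result for a 2D wave--Klein-Gordon system that covers all localized data. Even for $a=2$, only the conserved energy is restricted. Weighted and higher order norms are arbitrary.
\end{remark}

\begin{remark}
Set $v=e^{\kappa w}u$ with $\kappa\in\R$. The second equation becomes
\[
-\Box u+u=2\kappa Q_0(w,u)+\mbox{terms of order at least three},\qquad Q_0(w,u)=\partial_\alpha w\partial^\alpha u .
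\]
Hence Theorem \ref{thm:main} also gives systems whose quadratic part is of the type studied in \cite{DMY} and for which no smallness is needed. It does not treat large data for the purely quadratic system of \cite{DMY}. Unlike \cite{DMY}, we also assume compact support. Finally, we leave open whether all large solutions scatter when $\Phi''(0)>0$.
\end{remark}

\subsection{Comparison between small and large data}
Write the wave equation as
\begin{equation}\label{equ:omega}
-\Box w+\omega w=0,\qquad \omega=h(w)v^2,\qquad h(y)=\frac{\Phi'(y)}{2y}\ge0,\quad h(0)=\frac{\Phi''(0)}2 .
\end{equation}
For small data, a bootstrap argument provides $|v|\lesssim\varepsilon t^{-1}$ from the start. For large data no pointwise decay of $v$ is available, and one cannot exclude a priori that $v$ stays concentrated near a curve. What is available is the energy flux, which bounds the integral of $v^2$ over every spacelike or null surface.

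In 3D, such a bound controls the Duhamel integral, as observed by J\"orgens \cite{Jor}. In 2D it does not. The fundamental solution
\[
E(t,x)=\frac{1}{2\pi\sqrt{t^2-|x|^2}}\mathbf 1_{\{t>|x|\}}
\]
fills the cone, and $E*\omega$ grows like $\log t$ already for a static bump $\omega$. The obstruction is real, since an arbitrarily small \emph{negative} bump has a bound state and produces exponential growth. For static potentials the sign can be exploited by spectral theory \cite{Green,Bec}, but here $\omega$ depends on time in an unknown way.

\subsection{New ingredients}
For a Borel function $\omega\ge0$ on $\R^{1+2}$, define
\[
[\omega]=\sup\left\{\int_{\R^2}\omega(\varphi(x),x)\,\d x:\ \varphi:\R^2\to\R\ \mbox{is $1$-Lipschitz}\right\}.
\]
This quantity is invariant under the scaling of $-\Box+\omega$.

\begin{theorem}\label{thm:Green}
Let $\omega\ge0$ be a locally bounded Borel function with $[\omega]\le\frac1{13}$. Then the retarded Green function of $-\Box+\omega$ satisfies
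\[
|G_\omega(p,z)|\le2E(p-z)\qquad\mbox{for all } p,z\in\R^{1+2}.
\]
\end{theorem}

The proof rests on a positivity property of the solution with data $(1,0)$ (Lemma \ref{le:pos}), which resums the divergent logarithms at the two ends $p$ and $z$.

To use Theorem \ref{thm:Green}, we need a time at which $w$ is small. A monotone energy on hyperboloids, closely related to Nakanishi's Morawetz estimate \cite{Nak}, shows that a Lorentz invariant energy $K$ of $w$ is integrable in the logarithmic time $s$. Hence $sK(s)\to0$ along a sequence. The factor $s$ is exactly the loss in the 2D Sobolev embedding, so the free evolution from such a hyperboloid is uniformly small. Theorem \ref{thm:Green} then keeps $w$ small and gives its sharp decay, \emph{whatever $v$ does}. The decay of $v$ is proved afterwards. There the integrability of $K$ compensates a second logarithm, that of the Brezis--Gallouet inequality \cite{BG}.

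For Theorem \ref{thm:slow}, we arrange that the massive field forms an expanding ring. On the hyperbolic plane of velocities it acts on $w$ as a static barrier, which has a resonance close to the continuous spectrum. The link between decay rates and resonances on hyperbolic space goes back to Baskin--Vasy--Wunsch \cite{BVW} for linear waves.

\subsection{Organisation}
Section \ref{sec:pre} collects the notation and the basic estimates. Theorems \ref{thm:Green}, \ref{thm:main} and \ref{thm:slow} are proved in Sections \ref{sec:Green}, \ref{sec:main} and \ref{sec:slow}, respectively.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Let $r=|x|$, $\langle y\rangle=\sqrt{1+y^2}$, and $L_i=t\partial_i+x_i\partial_t$ for $i=1,2$. In the cone $\{t>r\}$ we put
\[
\rho=\sqrt{t^2-r^2},\qquad s=\log\rho,
\]
and we denote the level sets of $\rho$ by $\Hy_\rho$. Each of them is identified with the hyperbolic plane $\HH=\Hy_1$ by dilation, and $o=(1,0)\in\HH$. From now on $\nabla$ and $\Delta$ are the gradient and Laplacian of $\HH$. We recall that $-\Delta\ge\frac14$, and that the Sobolev, Gagliardo--Nirenberg and Moser inequalities hold on $\HH$. A prime on a function of $(\rho,y)\in\R_+\times\HH$ denotes $\partial_\rho$. We have
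\begin{equation}\label{equ:box}
-\rho^2\Box u=\partial_s^2u+\partial_su-\Delta u,\qquad -\rho\,\Box u=(\rho u)''-\rho^{-2}\Delta(\rho u).
\end{equation}
We write $\|\cdot\|$ for the norm of $L^2(\HH)$, and $H^k=H^k(\HH)$ unless otherwise stated. For norms on $\Hy_\rho$ with respect to the measure $\d x$, we write $\|\cdot\|_{L^p_\rho}$, and we set
\[
\|u\|_{k,\rho}=\sum_{|I|\le k}\|L^Iu\|_{L^2_\rho}.
\]
In Sections \ref{sec:pre} and \ref{sec:main}, we translate time so that the data are given at $t=t_0\ge3$ and are supported in $\{r\le t_0-1\}$. For $t\ge t_0$ the solution is then supported in $\{r\le t-1\}$, where $\rho\le t\le\rho^2$. Constants may depend on the solution.

\subsection{Sobolev and energy inequalities}

\begin{lemma}\label{le:Sob}
The following estimates hold uniformly in $\rho$.
\begin{enumerate}
\item \emph{Estimates on $\HH$.} We have
\begin{equation}\label{est:BGH}
\|u\|_{L^\infty}\lesssim(1+\|u\|_{H^1})\log^{\frac12}(2+\|u\|_{H^2}).
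\end{equation}
\item \emph{Estimates on $\Hy_\rho$.} We have
\begin{gather}
\|tu\|_{L^\infty_\rho}\lesssim\|u\|_{2,\rho},\qquad \|t^{\frac12}u\|_{L^4_\rho}\lesssim\|u\|_{1,\rho},\label{est:Sob}\\
\|tu\|_{L^\infty_\rho}\lesssim(1+\|u\|_{1,\rho})\log^{\frac12}(2+\|u\|_{2,\rho}).\label{est:BG}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the inequality of \cite{BG} on unit balls. For (ii), parametrize $\Hy_\rho$ by $x$. Then $L_i=t(x)\partial_{x_i}$, and $t(x)$ is comparable to $t(x_0)$ on the ball $|x-x_0|\le t(x_0)/2$. Rescale this ball to unit size and use the Sobolev and Brezis--Gallouet inequalities. For the $L^4$ estimate, sum over a covering with bounded overlap.
\end{proof}

\begin{lemma}[see \cite{LM,Wong}]\label{le:energy}
Let $u$ be supported in $\{r\le t-1\}$ and have finite energy on $\Hy_{t_0}$. For $\rho\ge t_0$, we have
\begin{align}
\|u\|_{L^2_\rho}&\lesssim C_u+\int_{t_0}^\rho\|(-\Box+1)u\|_{L^2_\lambda}\,\d\lambda,\label{est:KG}\\
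\sum_{i=1,2}\left\|\tfrac\rho tL_iu\right\|_{L^2_\rho}&\lesssim C_u+\int_{t_0}^\rho\lambda\|\Box u\|_{L^2_\lambda}\,\d\lambda,\label{est:conf}
\end{align}
where $C_u$ depends only on the data on $\Hy_{t_0}$.
\end{lemma}

\begin{proof}
For $\mu\in\{0,1\}$, the multiplier $\partial_tu$ shows that the square root of
\[
\int_{\Hy_\rho}\Big(\big(\tfrac\rho t\partial_tu\big)^2+\sum_i\big(t^{-1}L_iu\big)^2+\mu u^2\Big)\d x
\]
varies at a rate at most $\|(-\Box+\mu)u\|_{L^2_\rho}$. This gives \eqref{est:KG}. By \eqref{equ:box}, the inversion $\rho\mapsto1/\rho$ transforms $\rho u$ into a function whose d'Alembertian is $\rho^5\Box u$. The case $\mu=0$, applied to this function, gives \eqref{est:conf}.
\end{proof}

\subsection{Global existence and energy flux}

\begin{lemma}\label{le:basic}
Assume \eqref{equ:Phi}. The Cauchy problem has a unique global solution with $(w,\partial_tw)$ continuous in $(H^2\times H^1)(\R^2)$ and $(v,\partial_tv)$ continuous in $(H^3\times H^2)(\R^2)$. Moreover, the following estimates hold.
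\begin{enumerate}
\item \emph{Polynomial bounds.} There is $C>0$ such that for $\rho\ge t_0$,
\begin{equation}\label{est:poly}
\|w\|_{H^2}+\|\partial_sw\|_{H^1}+\|v\|_{H^2}+\|v\|_{2,\rho}\lesssim\rho^C .
\end{equation}
\item \emph{Flux bound.} We have
\begin{equation}\label{est:flux}
[v^2]\le\E .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (i). Let $\phi=(w,v)$, and let $F$ denote the right-hand sides of \eqref{equ:WKG}. Local existence in $(H^2\times H^1)(\R^2)$ is standard. Energy conservation and the support condition give $\|\phi(t)\|_{H^1(\R^2)}\lesssim t$. Since $|\partial F|\lesssim|\phi|^2\langle\phi\rangle^N|\partial\phi|$, we get
\[
\|\partial F\|_{L^2_x}\lesssim t^C\|\partial\phi\|_{L^4_x}\lesssim t^C\|\partial^2\phi\|_{L^2_x}^{\frac12}.
\]
The energy estimate for $\partial\phi$ now shows that $\|\partial^2\phi\|_{L^2_x}$ and $\|\partial F\|_{L^2_x}$ grow at most polynomially. So the solution is global, in both time directions. The energy of $\partial\phi$ on $\Hy_\rho$ is also polynomially bounded. As $t\le\rho^2$ on the support, all weights are at most powers of $\rho$, and \eqref{est:poly} follows. The extra regularity of $v$ follows from $\Phi(w)v\in C(\R;H^2(\R^2))$.

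Proof of (ii). Let $\varphi$ be smooth, bounded and $1$-Lipschitz. The energy flux through the graph of $\varphi$ equals $\E$. Its density is
\[
|\partial w|^2+|\partial v|^2+(1+\Phi(w))v^2+2\partial^i\varphi\,(\partial_tw\partial_iw+\partial_tv\partial_iv)\ge v^2,
\]
since $\Phi\ge0$. The general case follows by approximation and Fatou's lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:Green}}\label{sec:Green}

For $X=(t,x)$, let
\[
T(X)=t,\qquad\alpha(X)=t-|x|,\qquad\beta(X)=t+|x| .
\]
We write $z\prec p$ if $\alpha(p-z)>0$, and $J^-(p)=\{z:z\prec p\}$. The Green function is given by the series
\begin{multline}\label{equ:series}
G_\omega(p,z)=E(p-z)\\
+\sum_{n\ge1}(-1)^n\int E(p-q_n)\omega(q_n)\cdots E(q_2-q_1)\omega(q_1)E(q_1-z)\,\d q_1\cdots\d q_n .
\end{multline}
Only chains $z\prec q_1\prec\dots\prec q_n\prec p$ contribute. We may therefore assume that $\omega$ is compactly supported and bounded by a constant $\Lambda$. The convolution of $n+1$ copies of $E$ is $\rho^{2n}E/(2n)!$. Hence the series converges absolutely, and with $X=p-z$,
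\begin{equation}\label{est:crude}
|G_\omega(p,z)|\le\cosh\Big(\sqrt{2\Lambda\alpha(X)T(X)}\Big)E(X).
\end{equation}
In this section $m=\frac1{13}$ and $[\omega]\le m$.

\subsection{Integrals of the potential}

\begin{lemma}\label{le:int}
For all $a,b>0$ and $z\prec p$, we have
\begin{align}
\int_{T(p-q)\ge a,\ \alpha(p-q)\le b}E(p-q)\omega(q)\,\d q&\le\frac m\pi\sqrt{\frac ba},\label{est:int1}\\
\int_{T(p-q)\le a}T(p-q)E(p-q)\omega(q)\,\d q&\le\frac{ma}\pi,\label{est:int2}\\
\int_{z\prec q\prec p}\frac{\omega(q)\,\d q}{\sqrt{\alpha(p-q)\alpha(q-z)}}&\le\pi m.\label{est:int3}
\end{align}
\end{lemma}

\begin{proof}
We have $E\le(2\pi)^{-1}(\alpha T)^{-1/2}$. The level sets of $q\mapsto\alpha(p-q)$ are $1$-Lipschitz graphs, and $\d q=\d\alpha\,\d x$. Integrating first in $x$ gives \eqref{est:int1} and \eqref{est:int2}.

For \eqref{est:int3}, let $\varphi_-(x)=t_z+|x-x_z|$ and $\varphi_+(x)=t_p-|x-x_p|$. The domain of integration is $\{\varphi_-<t<\varphi_+\}$. Put $t=(1-\lambda)\varphi_-+\lambda\varphi_+$. Then
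\[
\frac{\d t}{\sqrt{(\varphi_+-t)(t-\varphi_-)}}=\frac{\d\lambda}{\sqrt{\lambda(1-\lambda)}},
\]
and for each $\lambda\in(0,1)$ we integrate over part of a $1$-Lipschitz graph.
\end{proof}

\subsection{Positivity}

\begin{lemma}\label{le:pos}
The function $\theta(p)=1-\int G_\omega(p,q)\omega(q)\,\d q$ satisfies $0<\theta\le1$.
\end{lemma}

\begin{proof}
By \eqref{equ:series}, $\theta=1-E*(\omega\theta)$. So $\theta$ is continuous and equal to $1$ for early times, and it suffices to show $\theta>0$. If this fails, there is a point $p$ with $\theta(p)=0$ and $\theta>0$ in $J^-(p)$. For $k\in\mathbb Z$, define
\begin{gather*}
D_k=\{q\prec p:\ 2^k\le T(p-q)<2^{k+1}\},\qquad B_k=\sup_{D_k}\theta,\\
A_k=1-\sum_{j\ge k}\int_{D_j}E(p-z)\omega(z)\theta(z)\,\d z .
\end{gather*}
Note that $A_k\to\theta(p)$ as $k\to-\infty$. From \eqref{est:int1},
\begin{equation}\label{est:A}
A_k\ge A_{k+1}-\tfrac m2B_k .
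\end{equation}

Let $q\in D_k$. If $z\prec q$, the reverse triangle inequality gives $E(q-z)\ge E(p-z)$. Since $\omega\theta\ge0$ in $J^-(p)$, it follows that
\[
\theta(q)\le A_{k+1}+\sum_{j>k}\int_{D_j\setminus J^-(q)}E(p-z)\omega(z)\theta(z)\,\d z .
\]
If $z\notin J^-(q)$, then $t_q-t_z\le|x_q-x_z|$, and so $\alpha(p-z)\le\beta(p-q)\le2^{k+2}$. Thus \eqref{est:int1} yields
\begin{equation}\label{est:B}
B_k\le A_{k+1}+m\sum_{j>k}2^{\frac{k-j}2}B_j .
\end{equation}

We claim that for all $k$,
\begin{equation}\label{est:AB}
B_k\le2A_{k+1}\qquad\mbox{and}\qquad A_k\ge(1-m)A_{k+1}>0 .
\end{equation}
For large $k$ this holds because $A_k=B_k=1$. Suppose that it holds for all indices $j>k$. Then $B_j\le2(1-m)^{k-j}A_{k+1}$. Since $\sqrt2(1-m)\ge\frac54$, estimate \eqref{est:B} gives
\[
B_k\le(1+8m)A_{k+1}\le2A_{k+1}.
\]
The second inequality in \eqref{est:AB} then follows from \eqref{est:A}, and the claim is proved.

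Last, $\int_{D_k}E(p-z)\,\d z\le2\cdot4^k$. Therefore we also have $A_k\ge(1-4^{k+1}\Lambda)A_{k+1}$. Together with \eqref{est:AB}, this gives $\lim_{k\to-\infty}A_k>0$, which contradicts $\theta(p)=0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:Green}}
Fix $T_*>0$. We consider $z\prec p$ with $T(p-z)\le T_*$, and we treat at once all Borel potentials lying between $0$ and $\omega$. By \eqref{est:crude}, there is $\alpha_0>0$ such that the bound holds for all of them when $\alpha(p-z)\le\alpha_0$. We prove by induction on $n$ that it holds when $T(p-z)\le n\alpha_0/8$. The case $n\le8$ is already settled. For the inductive step, denote the potential again by $\omega$, and write
\[
X=p-z,\qquad T=T(X),\qquad\alpha=\alpha(X)>\alpha_0,\qquad\ell=\alpha/8 .
\]
The bound is known for all time separations up to $T-\ell$.

\smallskip
\textbf{Step 1.} Decomposition of the series. Consider the time layers
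\[
S_z=\{t_z<t<t_z+\ell\},\quad S=\{t_z+\ell\le t\le t_p-\ell\},\quad S_p=\{t_p-\ell<t<t_p\},
\]
and the signed measures
\[
\nu_p=G_\omega(p,q)\omega(q)\mathbf 1_{S_p}\d q,\qquad\nu_z=G_\omega(q,z)\omega(q)\mathbf 1_{S_z}\d q .
\]
In \eqref{equ:series}, we separate the chains that avoid $S$. We group the others according to their last point in $S$. This gives $G_\omega(p,z)=\mathcal I_1-\mathcal I_2$, where
\begin{align*}
\mathcal I_1&=\iint E(p'-z')\,\d(\delta_p-\nu_p)(p')\,\d(\delta_z-\nu_z)(z'),\\
\mathcal I_2&=\int_SG_{\omega\mathbf 1_{S_p}}(p,q)\,\omega(q)\,G_\omega(q,z)\,\d q .
\end{align*}
The induction hypothesis applies to all the Green functions in these formulas.

\smallskip
\textbf{Step 2.} Estimate on $\mathcal I_2$. For $q\in S$ we have $T(p-q)T(q-z)\ge\ell T/2$. Using \eqref{est:int3} and $E(X)\ge(2\pi)^{-1}(2\alpha T)^{-1/2}$, we obtain
\begin{equation}\label{est:I2}
|\mathcal I_2|\le\frac4{(2\pi)^2}\sqrt{\frac2{\ell T}}\,\pi m=\frac{4m}{\pi\sqrt{\alpha T}}\le8\sqrt2\,mE(X).
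\end{equation}

\smallskip
\textbf{Step 3.} Estimate on $\mathcal I_1$. By Lemma \ref{le:pos} and its time reverse, the total masses of $\delta_p-\nu_p$ and $\delta_z-\nu_z$ lie in $[0,1]$. By \eqref{est:int2} and its time reverse,
\begin{equation}\label{est:moment}
\int T(p-p')\,\d|\nu_p|(p')\le m\ell,\qquad\int T(z'-z)\,\d|\nu_z|(z')\le m\ell .
\end{equation}
Let $\xi,\eta$ be future causal vectors with $T(\xi),T(\eta)\le\ell$, and let $Y=X-\lambda\xi-\lambda'\eta$ with $\lambda,\lambda'\in[0,1]$. Then $\alpha(Y)\ge\alpha/2$ and $\beta(Y)\ge\beta(X)/2$, so that $E(Y)\le2E(X)$. Write $\langle Y,\xi\rangle=T(Y)T(\xi)-x_Y\cdot x_\xi$. We have
\[
\partial_\xi E=-\frac{\langle Y,\xi\rangle}{\langle Y,Y\rangle}E,\qquad
\partial_\xi\partial_\eta E=\left(\frac{3\langle Y,\xi\rangle\langle Y,\eta\rangle}{\langle Y,Y\rangle^2}-\frac{\langle\xi,\eta\rangle}{\langle Y,Y\rangle}\right)E .
\]
Since $0\le\langle Y,\xi\rangle\le\beta(Y)T(\xi)$ and $0\le\langle\xi,\eta\rangle\le2T(\xi)T(\eta)$, we infer
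\[
|\partial_\xi E(Y)|\le\frac{4T(\xi)}\alpha E(X),\qquad|\partial_\xi\partial_\eta E(Y)|\le\frac{24T(\xi)T(\eta)}{\alpha^2}E(X).
\]
Take $\xi=p-p'$ and $\eta=z'-z$. Write $E(X-\xi-\eta)$ as the sum of $E(X)$, the first difference in $\xi$, the first difference in $\eta$, and the mixed second difference. The differences in $\xi$ vanish on the support of $\delta_p$, and those in $\eta$ vanish on the support of $\delta_z$. Hence the bounds on the total masses and \eqref{est:moment} give
\begin{equation}\label{est:I1}
|\mathcal I_1|\le\Big(1+2\cdot4\cdot\frac m8+24\cdot\frac{m^2}{64}\Big)E(X).
\end{equation}
Since $(1+8\sqrt2)m+\frac38m^2<1$, estimates \eqref{est:I2} and \eqref{est:I1} close the induction. \qed

\smallskip
We will use the theorem in the following form. Suppose that $u$ and $f$ vanish for $t\le0$, that $u$ and $E*|f|$ are locally bounded, and that $-\Box u+\omega u=f$. Iterating the identity $u=E*(f-\omega u)$ gives $u=\int G_\omega(\cdot,z)f(z)\,\d z$. Therefore
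\begin{equation}\label{est:dom}
\omega\ge0\ \mbox{ and }\ [\omega\mathbf 1_{\{t\le T\}}]\le\tfrac1{13}\quad\Longrightarrow\quad|u|\le2E*|f|\ \mbox{ on }\{t\le T\}.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We may assume $\E>0$. Set $W=\rho w$ and $V=\rho v$. By \eqref{equ:box}, the system reads
\begin{equation}\label{equ:WV}
\begin{aligned}
W''-\rho^{-2}\Delta W+\tfrac1{2\rho}\Phi'(w)V^2&=0,\\
V''-\rho^{-2}\Delta V+(1+\Phi(w))V&=0 .
\end{aligned}
\end{equation}

\subsection{An integrated decay estimate}

\begin{lemma}\label{le:K}
Let $K(s)=\|\partial_sw\|^2+\|\nabla w\|^2$. Then $\|V\|$ is bounded, and
\begin{equation}\label{est:K}
\int_{\log t_0}^\infty K(s)\,\d s<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Consider
\[
M=\int_\HH\Big(W'^2+V'^2+\rho^{-2}\big(|\nabla W|^2+|\nabla V|^2\big)+(1+\Phi(W/\rho))V^2\Big).
\]
From \eqref{equ:WV},
\[
\frac{\d M}{\d s}=-2\|\nabla w\|^2-2\|\nabla v\|^2-\int_\HH w\Phi'(w)V^2 .
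\]
Thus $M$ is bounded, and $\|\nabla w\|^2$ and $\int_\HH w\Phi'(w)V^2$ are integrable in $s$. Since $\|w\|\le2\|\nabla w\|$ and $W'=w+\partial_sw$, both $\|w\|$ and $\|\partial_sw\|$ are bounded. Finally, by \eqref{equ:box},
\[
\frac{\d}{\d s}\int_\HH\Big(w\partial_sw+\frac12w^2\Big)=\|\partial_sw\|^2-\|\nabla w\|^2-\frac12\int_\HH w\Phi'(w)V^2 .
\]
Hence $\|\partial_sw\|^2$ is integrable as well.
\end{proof}

\subsection{Decay of the wave component}

\begin{proposition}\label{prop:w}
Under the assumptions of Theorem \ref{thm:main}, we have $|w|\lesssim\rho^{-1}$ on the support of the solution in $\{t\ge t_0\}$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Replacing the past by a source. By \eqref{est:K}, there are arbitrarily large $s_*=\log\rho_*$ for which $s_*K(s_*)$ is as small as we wish. Let $w^\flat$ solve
\[
\partial_s^2w^\flat+\partial_sw^\flat-\Delta w^\flat=0\quad\mbox{on }[s_*-1,s_*]\times\HH,
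\]
with the same Cauchy data as $w$ at $s=s_*$. It has compact support. Let $\chi(s)$ be a translate of a fixed smooth function, equal to $0$ near $s_*-1$ and to $1$ near $s_*$. Define $\widetilde w=w$ for $s\ge s_*$, $\widetilde w=\chi w^\flat$ for $s_*-1\le s\le s_*$, and $\widetilde w=0$ in the rest of $\R^{1+2}$. Then $\widetilde w$ is continuous, and by \eqref{equ:omega},
\begin{equation}\label{equ:wtilde}
-\Box\widetilde w+\widetilde\omega\widetilde w=f,\qquad\widetilde\omega=h(w)v^2\mathbf 1_{\{t>r,\ \rho\ge\rho_*\}} .
\end{equation}
Here $f=\rho^{-2}g$ is compactly supported in the slab $s_*-1\le s\le s_*$, where
\[
g=(\partial_s^2\chi+\partial_s\chi)w^\flat+2\partial_s\chi\,\partial_sw^\flat .
\]
The energy estimates on $\HH$ over a unit interval and \eqref{est:poly} give
\begin{equation}\label{est:g}
\sup_s\|g\|\lesssim K(s_*)^{\frac12},\qquad\sup_s\|g\|_{L^4(\HH)}\lesssim\rho_*^C,
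\end{equation}
with constants independent of $s_*$.

\smallskip
\textbf{Step 2.} Estimates on $E*|f|$. This function vanishes outside the cone $\{t>r\}$. Let $p=(s,y)$ and $q=(s',y')$ be points of the cone, with $\sigma=s-s'>0$. Their squared Minkowski distance is $2e^{s+s'}\xi$, where
\[
\xi=\cosh\sigma-\cosh d_\HH(y,y').
\]
As $\d q=e^{3s'}\d s'\d y'$, we get
\[
E*|f|(p)\lesssim\int_{s_*-1}^{\min(s,s_*)}e^{-\frac\sigma2}\int_{\{\xi>0\}}\xi^{-\frac12}|g(s',y')|\,\d y'\d s' .
\]
The image of the area measure $\d y'$ under $\xi$ is $2\pi\,\d\xi$. For $\delta\in(0,1)$, we use the Cauchy--Schwarz inequality on $\{\xi>\delta\}$ and H\"older's inequality on $\{0<\xi\le\delta\}$. By \eqref{est:g}, the inner integral is bounded by a constant times
\[
(\sigma+|\log\delta|)^{\frac12}K(s_*)^{\frac12}+\delta^{\frac14}\rho_*^C .
\]
Choosing $\delta=\rho_*^{-4(C+1)}$, we obtain, with a constant independent of $s_*$,
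\begin{equation}\label{est:small}
\big\|E*|f|\big\|_{L^\infty(\R^{1+2})}\lesssim(s_*K(s_*))^{\frac12}+\rho_*^{-1}.
\end{equation}
Next, $f\in L^4(\R^{1+2})$ has compact support. For $p=(t,x)$ with $t$ large and $q$ in this support, we have $E(p-q)\lesssim t^{-1/2}\alpha(p-q)^{-1/2}$ when $q\prec p$, and $\alpha(p-q)=t-r+O(1)$. H\"older's inequality therefore gives
\begin{equation}\label{est:Ef}
E*|f|\le C(s_*)\langle t\rangle^{-\frac12}\langle t-r\rangle^{-\frac12}.
\end{equation}

\smallskip
\textbf{Step 3.} The bootstrap argument. By assumption, $h(0)\E\le\frac1{14}$. Hence there is $\eta>0$ such that $h(y)\E\le\frac1{13}$ for $|y|\le\eta$. Using \eqref{est:small}, we fix $s_*$ so that $E*|f|\le\eta/4$.

Suppose that $|\widetilde w|\le\eta$ for $t\le T$. Then \eqref{est:flux} gives $[\widetilde\omega\mathbf 1_{\{t\le T\}}]\le\frac1{13}$. From \eqref{est:dom} and \eqref{equ:wtilde},
\[
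|\widetilde w|\le2E*|f|\le\eta/2\qquad\mbox{for }t\le T .
\]
The function $t\mapsto\sup_x|\widetilde w(t,x)|$ is continuous and vanishes for $t\le0$. So the last estimate holds for every $T$. The proposition follows from \eqref{est:Ef}, because $\{t\ge t_0,\ r\le t-1,\ \rho\le\rho_*\}$ is compact.
\end{proof}

\begin{remark}
This proof uses the Klein-Gordon equation only through \eqref{est:poly}, \eqref{est:flux} and \eqref{est:K}. All three persist if we add $-|v|^{p-1}v$ to its right-hand side, for any $p>1$, and add the corresponding potential energy to $\E$ and $M$. The estimate for $w$ in \eqref{est:main} therefore also holds with such a self-interaction.
\end{remark}

\subsection{End of the proof of Theorem \ref{thm:main}}
Proposition \ref{prop:w} is the first estimate in \eqref{est:main}. It implies
\begin{equation}\label{est:Phi}
|\Phi(w)|\lesssim\rho^{-2},\qquad|\Phi'(w)|\lesssim\rho^{-1},\qquad|\Phi''(w)|\lesssim1 .
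\end{equation}
Fix $0<\epsilon\le\frac1{10}$.

\smallskip
\textbf{Step 1.} Almost sharp decay of $v$. Let
\[
\mathcal N^2=\|\nabla V'\|^2+\|\nabla V\|^2+\rho^{-2}\|\Delta V\|^2 .
\]
Multiplying the second equation of \eqref{equ:WV} by $-\Delta V'$ and using \eqref{est:Phi}, we get
\[
\mathcal N'\le\|\nabla(\Phi(w)V)\|\lesssim\rho^{-2}\mathcal N+\rho^{-1}K^{\frac12}\|V\|_{L^\infty}.
\]
By \eqref{est:BGH}, \eqref{est:poly} and Lemma \ref{le:K}, we have $\|V\|_{L^\infty}\lesssim s^{1/2}(1+\mathcal N)$. Thus
\[
\frac{\d}{\d s}\log(1+\mathcal N)\lesssim e^{-s}+(sK)^{\frac12}.
\]
Moreover,
\[
\int_{s_1}^{s}(s'K(s'))^{\frac12}\d s'\le s\Big(\int_{s_1}^\infty K\Big)^{\frac12},
\]
and the last factor tends to zero as $s_1\to\infty$. Hence $\log(1+\mathcal N)=o(s)$, and so
\begin{equation}\label{est:v1}
\|v\|_{L^\infty_\rho}\lesssim\rho^{-1+\epsilon}.
\end{equation}

\smallskip
\textbf{Step 2.} First order estimates. For $k=1,2$, let
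\[
X_k(\rho)=\|v\|_{k,\rho},\qquad Y_k(\rho)=\sum_{1\le|I|\le k}\left\|\tfrac\rho tL^Iw\right\|_{L^2_\rho}.
\]
Note that $\|v\|_{L^2_\rho}\le\E^{1/2}$ by \eqref{est:flux}. From \eqref{est:Phi} and \eqref{est:v1}, we have $\|\Box w\|_{L^2_\rho}\lesssim\rho^{-2+\epsilon}$. Therefore \eqref{est:conf} gives $Y_1\lesssim\rho^\epsilon$.

The fields $L_i$ commute with $\Box$. Using \eqref{est:Phi}, and then \eqref{est:BG} with \eqref{est:poly}, we find
\[
\|L(\Phi(w)v)\|_{L^2_\rho}\lesssim\rho^{-2}X_1+\rho^{-2}Y_1\|tv\|_{L^\infty_\rho}\lesssim\rho^{-\frac32}(1+X_1).
\]
By \eqref{est:KG} and Gronwall's inequality, $X_1$ is bounded. Using \eqref{est:BG} again, we get $\|tv\|_{L^\infty_\rho}\lesssim\rho^\epsilon$.

\smallskip
\textbf{Step 3.} Second order estimates. We have
\[
\|L(\Phi'(w)v^2)\|_{L^2_\rho}\lesssim\rho^{-1}\|v\|_{L^\infty_\rho}\big(\|tv\|_{L^\infty_\rho}Y_1+X_1\big)\lesssim\rho^{-2+3\epsilon}.
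\]
So \eqref{est:conf}, applied to $L_iw$, gives $Y_2\lesssim\rho^{3\epsilon}$. From \eqref{est:Sob},
\[
\|t^{-\frac12}Lw\|_{L^4_\rho}\lesssim\rho^{-1}Y_2,\qquad\|t^{\frac12}Lv\|_{L^4_\rho}\lesssim X_2 .
\]
On the other hand, by \eqref{est:Phi},
\[
|L^2(\Phi(w)v)|\lesssim\rho^{-2}|L^2v|+\rho^{-1}|Lw||Lv|+\rho^{-1}|v||L^2w|+|v||Lw|^2 .
\]
Combining these estimates, we obtain
\[
\|L^2(\Phi(w)v)\|_{L^2_\rho}\lesssim\rho^{-2}\Big((1+Y_2)X_2+\|tv\|_{L^\infty_\rho}(Y_2+Y_2^2)\Big)\lesssim\rho^{-2+7\epsilon}(1+X_2).
\]
By \eqref{est:KG} and Gronwall's inequality, $X_2$ is bounded. Now \eqref{est:Sob} gives $|v|\lesssim t^{-1}$, which is the second estimate in \eqref{est:main}.

\smallskip
\textbf{Step 4.} Scattering. On the slices of constant time, \eqref{est:main} and energy conservation give
\[
\|\Phi'(w)v^2\|_{L^2_x}\lesssim t^{-\frac32}\|v\|_{L^2_x}\lesssim t^{-\frac32},\qquad
\|\Phi(w)v\|_{L^2_x}\lesssim t^{-2}\|\langle t-r\rangle^{-1}\|_{L^2(r\le t)}\lesssim t^{-\frac32}.
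\]
Both nonlinearities belong to $L^1_tL^2_x$, so Duhamel's formula provides $w_+$ and $v_+$. The proof of Theorem \ref{thm:main} is complete. \qed

\section{Proof of Theorem \ref{thm:slow}}\label{sec:slow}

We may assume $0<\gamma<\frac14$. Let $h_0=h(0)>0$. With $U=\rho^{1/2}w$, the wave equation becomes
\begin{equation}\label{equ:U}
\partial_s^2U-\big(\Delta+\tfrac14\big)U+PU=0,\qquad P=h(w)V^2 .
\end{equation}
In this section, all function spaces are on $\HH$, and $d$ is the distance to $o$.

\subsection{A potential with a narrow resonance}
Let $\mathcal Q$ be the Banach space of real radial functions in $L^1\cap L^\infty$, and let
\[
\Sigma=\{\sigma\in\mathbb C:\ \Re\sigma>-\tfrac14,\ \Im\sigma>0\}.
\]

\begin{lemma}\label{le:Jost}
For $q\in\mathcal Q$ and $\sigma\in\Sigma$, there are a radial function $f_{\sigma,q}\in L^4$ and a number $J_q(\sigma)$ such that
\begin{equation}\label{equ:Jost}
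\big(\sigma^2-\Delta-\tfrac14+q\big)f_{\sigma,q}=J_q(\sigma)\delta_o,\qquad\lim_{d\to\infty}e^{\sigma d}(\sinh d)^{\frac12}f_{\sigma,q}=1 .
\end{equation}
Moreover, the following properties hold.
\begin{enumerate}
\item The map $(\sigma,q)\mapsto(f_{\sigma,q},J_q(\sigma))\in L^4\times\mathbb C$ is continuous, and it is holomorphic in $\sigma$.
\item There is a real radial $b\in C_c^\infty$ such that, for $q_*=\frac{h_0}2b^2$, the function $J_{q_*}$ has an isolated zero $\sigma_*\in\Sigma$ with $\Re\sigma_*>-\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of existence and (i). For $n=e^{\sigma d}(\sinh d)^{1/2}f$, the problem in $\{d>0\}$ takes the form
\[
n(d)=1+\int_d^\infty\frac{1-e^{-2\sigma(\lambda-d)}}{2\sigma}\Big(q(\lambda)-\frac1{4\sinh^2\lambda}\Big)n(\lambda)\,\d\lambda .
\]
The first factor in the integral is bounded by $e^{\lambda/2}/|\sigma|$, and $\int_1^\infty e^\lambda|q|\,\d\lambda\lesssim\|q\|_{L^1}$. Hence this Volterra equation has a unique bounded solution on $[1,\infty)$, which is continuous in $(\sigma,q)$ and holomorphic in $\sigma$. The bound $|f|\lesssim e^{-(1/2+\Re\sigma)d}$ gives integrability of $|f|^4$ at infinity. On $(0,1]$ we solve
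\[
\partial_d(\sinh d\,\partial_df)=\sinh d\,(\sigma^2-\tfrac14+q)f
\]
by iteration in the class $|f|\lesssim1+|\log d|$. The limit $J_q(\sigma)=-2\pi\lim_{d\to0}\sinh d\,\partial_df$ exists and has the same dependence on the parameters.

Proof of (ii). Let $\psi_\sigma$ be the smooth radial solution of $(\sigma^2-\Delta-\frac14)\psi_\sigma=0$ with $\psi_\sigma(o)=1$. If $q$ has compact support, so does $f_{\sigma,q}-f_{\sigma,0}$. Testing its equation against $\psi_\sigma$ gives
\[
J_q(\sigma)=J_0(\sigma)+\int_\HH qf_{\sigma,q}\psi_\sigma .
\]
Take $q_n=\frac{h_0}2b_n^2$ with smooth radial $b_n$, where $\int_\HH q_n=\kappa$ and the supports shrink to the circle $\{d=1\}$. By the Volterra equation, $f_{\sigma,q_n}\to f_{\sigma,0}(1)$ uniformly on these supports. Thus, locally uniformly in $\Sigma$,
\[
\kappa^{-1}J_{q_n}(\sigma)\to\kappa^{-1}J_0(\sigma)+f_{\sigma,0}(1)\psi_\sigma(1)\qquad\mbox{as }n\to\infty .
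\]
The last product does not vanish for $\Re\sigma>0$, since the Dirichlet Laplacians on $\{d<1\}$ and $\{d>1\}$ have no nonreal eigenvalue. It does vanish at $\sigma=i\mu$, where $\mu>0$ and $\frac14+\mu^2$ is the first Dirichlet eigenvalue of $\{d<1\}$. Choose $\kappa$ large and then $n$ large. By Rouch\'e's theorem, $J_{q_n}$ has an isolated zero within distance $\gamma$ of $i\mu$.
\end{proof}

We fix $b,q_*,\sigma_*$ as above, and a real radial $\zeta\in C_c^\infty$ such that
\begin{equation}\label{equ:zeta}
\int_\HH f_{\sigma_*,q_*}\zeta\ne0 .
\end{equation}

\subsection{Construction of the solution}
For large $\rho_0=e^{s_0}$, we solve \eqref{equ:WKG} in $\{\rho\ge\rho_0\}$ with the data
\begin{equation}\label{equ:data}
(U,\partial_sU,V,V')=(0,\zeta,b,0)\qquad\mbox{on }\Hy_{\rho_0}.
\end{equation}
Let $\tau=s-s_0$. From now on, the implied constants do not depend on $\rho_0$.

\begin{lemma}\label{le:stab}
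If $\rho_0$ is large enough, the solution is smooth and exists for all $\rho\ge\rho_0$. It satisfies
\begin{equation}\label{est:Ugrowth}
\|U\|_{H^4}\le\rho^{\frac1{20}},\qquad\|U\|+\|\partial_sU\|\lesssim e^{\frac\tau{10}} .
\end{equation}
Moreover, $P=q+\partial_sa+R$, where $q\in\mathcal Q$ does not depend on $s$, and
\begin{equation}\label{est:P}
\|q-q_*\|_{\mathcal Q}\lesssim\rho_0^{-\frac25},\qquad\|a\|_{L^4}+\|R\|_{L^4}\lesssim\rho^{-\frac25}.
\end{equation}
\end{lemma}

\begin{proof}
We make the bootstrap assumption
\begin{equation}\label{est:boot}
\|U\|_{H^4}+\|\partial_sU\|_{H^3}+\|V\|_{H^4}+\|V'\|_{H^4}\le\rho^{\frac1{20}}.
\end{equation}
It implies $|w|\lesssim\rho^{-9/20}$ and $|\partial_\rho\Phi(w)|\lesssim\rho^{-19/10}$. A smooth solution persists as long as it stays bounded, so for global existence it suffices to improve \eqref{est:boot}. Let $0<\delta<\frac1{20}$. Below, $C$ denotes absolute constants, while implied constants may depend on $\delta$.

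\smallskip
\textbf{Step 1.} Averaging the potential. Let $\mathfrak e=V'^2+(1+\Phi(w))V^2$. From \eqref{equ:WV} and \eqref{est:boot},
\begin{equation}\label{est:e}
\mathfrak e'=2\rho^{-2}V'\Delta V+V^2\partial_\rho\Phi(w),\qquad\|\mathfrak e'\|_{\mathcal Q}\lesssim\rho^{-\frac95}.
\end{equation}
Hence $\|\mathfrak e-b^2\|_{\mathcal Q}\lesssim\rho_0^{-4/5}$. In particular, $V$ and $V'$ are bounded in $L^2\cap L^\infty$. Next,
\[
(VV')'=\mathfrak e-2(1+\Phi(w))V^2+\rho^{-2}V\Delta V .
\]
It follows that $P=\frac{h_0}2\mathfrak e+\partial_sa+R_1$, where
\[
a=-\frac{h_0}{2\rho}VV',\qquad R_1=\big(h(w)-h_0-h_0\Phi(w)\big)V^2+a+\frac{h_0}{2\rho^2}V\Delta V .
\]
By \eqref{est:boot}, we have $\|a\|_{L^1\cap W^{1,\infty}}+\|R_1\|_{\mathcal Q}\lesssim\rho^{-2/5}$.

\smallskip
\textbf{Step 2.} Energy of $U$. With $\Pi=\partial_sU+aU$, equation \eqref{equ:U} becomes
\begin{equation}\label{equ:Pi}
\partial_sU=\Pi-aU,\qquad\partial_s\Pi=\big(\Delta+\tfrac14-\tfrac{h_0}2\mathfrak e-R_1\big)U+a\partial_sU .
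\end{equation}
The operator $A=-\Delta-\frac14+q_*$ is nonnegative. By the spectral theorem, the propagator of $\partial_s^2+A$ grows at most linearly on each space $H^{k+1}\times H^k$. By Step 1, system \eqref{equ:Pi} differs from this equation by an operator of norm $O(\rho_0^{-2/5})$ on $H^1\times L^2$. For large $\rho_0$, Gronwall's inequality gives
\begin{equation}\label{est:U1}
\|U\|_{H^1}+\|\partial_sU\|\lesssim e^{2\delta\tau}\le\rho^{2\delta}.
\end{equation}
From \eqref{est:BGH} and \eqref{est:boot}, we also get $\|U\|_{L^\infty}\lesssim\rho^{3\delta}$.

\smallskip
\textbf{Step 3.} Higher derivatives. Suppose that $\|U\|_{H^k}\lesssim\rho^{C\delta}$ for some $1\le k\le4$. By Moser's inequality, $\|\Phi(w)\|_{H^k\cap L^\infty}\lesssim\rho^{-1+C\delta}$. Let $D^k=\Delta^{k/2}$ for even $k$ and $D^k=\nabla\Delta^{(k-1)/2}$ for odd $k$, and put
\[
\mathcal N_k^2=\int_\HH\Big(|D^kV'|^2+(1+\Phi(w))|D^kV|^2+\rho^{-2}|D^{k+1}V|^2\Big).
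\]
By elliptic regularity, $\|V\|_{H^k}+\|V'\|_{H^k}\lesssim1+\mathcal N_k$. Each term of the commutator $[D^k,\Phi(w)]V$ has at most $k-1$ derivatives on $V$, and $V$ is bounded. The Gagliardo--Nirenberg inequalities thus give
\[
\|[D^k,\Phi(w)]V\|\lesssim\rho^{-1+C\delta}(1+\mathcal N_k)^{1-\frac1k}.
\]
The energy estimate for $D^kV$ now reads
\[
\mathcal N_k'\lesssim\rho^{-\frac{19}{10}}\mathcal N_k+\rho^{-1+C\delta}(1+\mathcal N_k)^{1-\frac1k},
\]
and therefore $\mathcal N_k\lesssim\rho^{C\delta}$. By Moser's inequality again, $\|(P-q_*)U\|_{H^k}\lesssim\rho^{C\delta}$. Duhamel's formula for $\partial_s^2+A$ then yields
\[
\|U\|_{H^{k+1}}+\|\partial_sU\|_{H^k}\lesssim\rho^{C\delta}.
\]
Starting from \eqref{est:U1} and iterating, we bound the left-hand side of \eqref{est:boot} by a constant times $\rho^{C\delta}$. We choose $\delta$ with $C\delta<\frac1{20}$, and then $\rho_0$ large. This improves \eqref{est:boot}, so the solution is global and \eqref{est:Ugrowth} holds.

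Finally, by \eqref{est:e}, the limit $q=\frac{h_0}2\lim_{\rho\to\infty}\mathfrak e$ exists in $\mathcal Q$, and \eqref{est:P} holds with $R=R_1+\frac{h_0}2\mathfrak e-q$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:slow}}
For $\Re\sigma>1$, let
\[
\widehat U(\sigma)=\int_0^\infty e^{-\sigma\tau}U\,\d\tau\in H^4 .
\]
Taking the Laplace transform of \eqref{equ:Pi} and using \eqref{equ:data}, we find
\[
\big(\sigma^2-\Delta-\tfrac14+q\big)\widehat U(\sigma)=\zeta+Z(\sigma),
\]
where
\[
Z(\sigma)=\int_0^\infty e^{-\sigma\tau}(a\partial_sU-RU-\sigma aU)\,\d\tau .
\]
Since $\frac14+\frac1{10}<\frac25$, estimates \eqref{est:Ugrowth} and \eqref{est:P} show that $Z$ is holomorphic in $\Sigma$ with values in $L^{4/3}$, and that
\begin{equation}\label{est:Z}
\|Z(\sigma)\|_{L^{4/3}}\lesssim(1+|\sigma|)\rho_0^{-\frac25}.
\end{equation}
For $\sigma\in\Sigma$ with $\Re\sigma>1$, we have $f_{\sigma,q}\in L^2$. We may therefore test \eqref{equ:Jost} against $\widehat U(\sigma)$, which gives
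\begin{equation}\label{equ:key}
J_q(\sigma)\,\widehat U(\sigma)(o)=\int_\HH f_{\sigma,q}\big(\zeta+Z(\sigma)\big).
\end{equation}

As $\rho_0\to\infty$, we have $q\to q_*$ in $\mathcal Q$. By Lemma \ref{le:Jost} and Hurwitz's theorem, $J_q$ has a zero $\sigma_1$ that tends to $\sigma_*$. By \eqref{equ:zeta} and \eqref{est:Z}, we can fix $\rho_0$ so large that $\Re\sigma_1>-\gamma$ and the right-hand side of \eqref{equ:key} is nonzero at $\sigma_1$.

Assume, for the sake of contradiction, that $w(t,0)=O(t^{-1/2-\gamma})$. Then $U(s,o)=O(e^{-\gamma s})$, and $\widehat U(\sigma)(o)$ extends holomorphically to $\{\Re\sigma>-\gamma\}$. Identity \eqref{equ:key} extends to $\Sigma\cap\{\Re\sigma>-\gamma\}$. Its left-hand side vanishes at $\sigma_1$, which is a contradiction.

It remains to produce data of the form \eqref{equ:ID}. The solution is supported in the causal future of a compact subset of $\Hy_{\rho_0}$. Let $t_1$ exceed the maximum of $t$ on this subset. Extended by zero, $(w,v)$ is a smooth radial solution in $\{t\ge t_1\}$, with compactly supported data at $t=t_1$. A translation in time completes the proof. \qed

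\end{document}
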